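\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}

\renewcommand{\S}{\mathbb S}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\PCA}{\mathsf{PCA}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\coafr}{\mathsf{Coalg}_{\mathsf{free}}\,}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Algebraic Criteria for Properness]{Algebraic Criteria for Properness and the Full Abstractness of Finite Behaviour}
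\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Milius, the colimit $\varphi F$ of all $F$-coalgebras with a free finitely generated carrier is a subcoalgebra of the final coalgebra precisely when the functor $F$ is proper. Properness is a condition on zig-zags of arbitrary length. We replace it, for weighted and for probabilistic systems, by explicit algebraic conditions that are both necessary and sufficient. A division semiring is proper iff it is a division ring, the Boolean semiring, or the positive cone of an ordered division ring. For $\alpha>0$, the semiring $\N[\alpha]$ is proper iff $\alpha$ or $1/\alpha$ is a weak Perron number without other positive conjugates. A finitely generated semiring of non-negative rationals is proper iff it has the form $\N[1/n]$. On positively convex algebras, a functor $G\times\Id$ preserving weak pullbacks is proper iff its finite behaviours form a cancellative algebra. In each case a single span suffices. In particular, $\N[x]$ and $\N[3/2]$ are not proper.
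\end{abstract}

\maketitle

\section{Introduction}

Determinization turns weighted and probabilistic automata into coalgebras over an algebraic category~\cite{sbbr}. Finite automata yield the coalgebras carried by free finitely generated algebras. For a functor $F$, the colimit $\varphi F$ of these coalgebras collects their states, and identifies two of them when a zig-zag of coalgebra morphisms relates them. There are canonical morphisms
\[
  \varphi F\longrightarrow\varrho F\longrightarrow\nu F
\]
to the rational fixed point and on to the final coalgebra. The main theorem of Milius~\cite{milius} states that the composite is injective, i.e.~$\varphi F$ is \emph{fully abstract}, iff $F$ is \emph{proper}: behaviourally equivalent states are always related by such a zig-zag. Completeness proofs for expression calculi, such as~\cite{rs}, rest on this property. For weighted automata it is \'Esik and Maletti's notion of a proper semiring~\cite{em}.

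Both sides of this equivalence involve zig-zags of unbounded length and size, so it leaves open which functors are proper. Properness is known for the Boolean semiring~\cite{be}, for $\N$, $\Z$ and division rings~\cite{bls}, for Noetherian semirings and commutative rings~\cite{em}, and under a hypothesis on kernel pairs~\cite[Proposition~5.10]{milius}. The closest work to ours is that of Sokolova and Woracek~\cite{sw}, who added $\Q_+$, $\R_+$ and two functors on positively convex algebras. On the negative side, \'Esik and Maletti deduced from Krob's undecidability theorem~\cite{krob} that the tropical semiring and its variants are not proper. That argument exhibits no pair of automata, and it says nothing when equivalence is decidable.

In this paper we add an algebraic condition to the equivalence of Milius, in both of the settings that motivate it. For weighted automata we determine when $\varphi F$ is fully abstract over every division semiring, commutative or not, over every semiring $\N[\alpha]$, and over every finitely generated semiring of rational numbers (Theorem~\ref{thm:main}). In these classes, properness of the single functor $\S\times(-)^{\{a,b\}}$ already implies that spans suffice for a large class of functors. For the cancellative members we also obtain the converse of Milius' result that properness implies $\varphi F\cong\varrho F$.

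This yields what are, to our knowledge, the first commutative cancellative semirings that are not proper. For instance, two automata with two states each compute $a^n\mapsto 1+x+\dots+x^{n-1}$ over $\N[x]$, and no zig-zag relates them. More generally, for commutative $\S$ the polynomial semiring $\S[x]$ is proper iff $\S$ is a ring (Corollary~\ref{cor:poly}). In contrast, the positive cone of every subring of $\R$ is proper (Corollary~\ref{cor:real}).

On positively convex algebras we treat all functors $G\times\Id$ that preserve weak pullbacks. Here full abstractness of $\varphi F$ is equivalent to cancellativity of its image in $\nu F$ (Theorem~\ref{thm:convex}). In particular, $O\times(-)^\Sigma$ is proper iff the output algebra $O$ is cancellative. The case $O=[0,1]$ is a theorem of~\cite{sw}.

Our sufficiency proofs follow the method of~\cite{em,milius,sw}, which is to show that a kernel is finitely generated. The main new tool is for necessity. It is an invariant of simulations that records in which order a run meets strongly connected components of different growth. Growth is measured in the manner of the Collatz--Wielandt inequalities, but without subtraction, limits or commutativity.

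We proceed as follows. Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:spans} gives sufficient conditions, and Section~\ref{sec:inv} constructs the invariant. The main results and their consequences are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:con} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Proper Functors}

Let $T$ be a finitary monad on $\Set$. All endofunctors $F$ on $\Set^T$ are assumed to be finitary and to preserve surjections. The morphism from a coalgebra $(C,c)$ to the final coalgebra $\nu F$ is denoted by $c^\dagger$. Elements with the same image in $\nu F$ are \emph{behaviourally equivalent}.

We write $\coafr F$ for the category of coalgebras carried by $TX$ with $X$ finite, and $\varphi F$ for its colimit, with injections $\mathsf{in}_c$. The colimit of all coalgebras with a finitely presentable carrier is $\varrho F$. The image of $\varphi F$ in $\nu F$ is denoted by $\vartheta F$. It consists of all elements $c^\dagger(x)$ with $c$ in $\coafr F$.

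A zig-zag $Z_0\to Z_1\leftarrow\cdots\leftarrow Z_m$ \emph{relates} $z_0\in Z_0$ and $z_m\in Z_m$ if these extend to a tuple $(z_0,\dots,z_m)$ in which each arrow maps the component at its source to the component at its target. A \emph{span} is a zig-zag of the shape $\cdot\leftarrow\cdot\to\cdot$. The functor $F$ is \emph{proper} if any two behaviourally equivalent generators of coalgebras in $\coafr F$ are related by a zig-zag in $\coafr F$.

\begin{thm}[Milius~{\cite[Theorem~5.6, Lemma~6.4, Corollary~5.7]{milius}}]\label{thm:milius}
The functor $F$ is proper iff $\varphi F\to\nu F$ is injective, and in this case $\varphi F\to\varrho F$ is an isomorphism. For every $F$, we have $\mathsf{in}_c(x)=\mathsf{in}_d(y)$ iff a zig-zag in $\coafr F$ relates $x$ and $y$.
\end{thm}

Thus for a proper functor all behaviourally equivalent elements, not only generators, are related by zig-zags.

\subsection{Weighted Automata}

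Semirings have $0\ne1$ and need not be commutative. A semiring is \emph{cancellative} if $x+z=y+z$ implies $x=y$, and \emph{zerosumfree} if $x+y=0$ implies $x=y=0$. It is a \emph{division semiring} if every non-zero element is invertible. We write $x\le y$ if $x+d=y$ for some $d$. This preorder is compatible with sums and products, and it extends entrywise to matrices. (For real numbers in estimates, inequalities have their usual meaning.) The positive cone of an ordered ring $R$, including $0$, is $R_+$. All ordered rings are totally ordered. The Boolean semiring is $\B$.

For a finite alphabet $\Sigma$ let $F_\Sigma=\S\times(-)^\Sigma$ on left $\S$-semimodules. Its final coalgebra is $\S^{\Sigma^*}$. A coalgebra in $\coafr F_\Sigma$ with a chosen element is an \emph{automaton} $A=(i,(M^a)_{a\in\Sigma},o)$, consisting of a row, square matrices and a column. Its behaviour is $w\mapsto iM^wo$. A morphism to $B=(j,(N^a),o')$ preserving the chosen element is a \emph{simulation}, i.e.~a matrix $X$ with
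\[
  iX=j,\qquad M^aX=XN^a\quad(a\in\Sigma),\qquad o=Xo'.
\]
We write $A\approx B$ if a chain of simulations, in either direction, connects $A$ and $B$. Semiring homomorphisms preserve $\approx$. The semiring $\S$ is \emph{proper} if every $F_\Sigma$ is, i.e.~if $A\approx B$ whenever $A$ and $B$ have the same behaviour.

\begin{exa}
For $r,s\in\S$ let $U_{r,s}$ be the automaton over $\{a\}$ with
\[
  i=(1\ \ 0),\qquad M^a=\begin{pmatrix}r&1\\0&s\end{pmatrix},\qquad o=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Its behaviour is $a^n\mapsto\sum_{k+l=n-1}r^ks^l$. Hence every proper semiring satisfies
\begin{equation}\tag{C}\label{C}
  U_{r,s}\approx U_{s,r}\qquad\text{whenever }rs=sr.
\end{equation}
\end{exa}

In fact, a weaker hypothesis suffices.

\begin{lem}\label{lem:C}
If $\varphi F_\Sigma\to\varrho F_\Sigma$ is injective for some $\Sigma\ni a$, then \eqref{C} holds.
\end{lem}

\begin{proof}
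Let all letters other than $a$ act by zero. Let $P$ be the semimodule with generators $y,u,v$ and the relation $ry+u=sy+v$. Give these generators the outputs $0,1,1$ and the $a$-successors $ry+u$, $su$, $rv$. Both sides of the relation have output $1$. Their successors agree as well, since
\[
  r(ry+u)+su=r(sy+v)+su=s(ry+u)+rv.
\]
So $P$ is a finitely presentable coalgebra. Sending the two states of $U_{r,s}$ to $y,u$ and those of $U_{s,r}$ to $y,v$ defines coalgebra morphisms. Thus the two initial vectors have the same image in $\varrho F_\Sigma$, and hence in $\varphi F_\Sigma$. Apply Theorem~\ref{thm:milius} and forget the other letters.
\end{proof}

\subsection{Positively Convex Algebras}

The category $\PCA$ consists of the algebras for the monad of finitely supported subdistributions. The free algebra on $n$ generators is the simplex $\Delta^n=\{u\in\R_+^n\mid\sum_ku_k\le1\}$. Morphisms between simplices are restrictions of linear maps, hence continuous.

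An algebra is \emph{cancellative} if $px+(1-p)z=py+(1-p)z$ with $0<p<1$ implies $x=y$. By Stone's theorem~\cite{stone}, such an algebra embeds into a real vector space by a map preserving convex combinations.

\section{Spans from Finitely Generated Kernels}\label{sec:spans}

\begin{defi}
A functor is \emph{admissible} if it sends pullbacks to weak pullbacks in $\Set$. It is \emph{proper by spans} if any two behaviourally equivalent elements of coalgebras in $\coafr F$ are related by a span in $\coafr F$.
\end{defi}

The next lemma isolates the argument of~\cite[Proposition~5.10]{milius}.

\begin{lem}\label{lem:span}
Let $F$ be admissible. If the pullback of $c^\dagger$ and $d^\dagger$ is a finitely generated algebra for all $c,d$ in $\coafr F$, then $F$ is proper by spans.
\end{lem}

\begin{proof}
Let $P$ be the pullback, with projections $p_1,p_2$. Choose a surjection $q\colon TZ\to P$ with $Z$ finite. Let $z\in Z$ and $q(z)=(x,y)$. Then $Fc^\dagger(c(x))=Fd^\dagger(d(y))$, so some element of $FP$ projects to $c(x)$ and $d(y)$. Let $e(z)\in FTZ$ be a preimage of it under the surjection $Fq$. This defines a coalgebra $(TZ,e)$. The morphisms $p_1q$ and $p_2q$ satisfy the equation for coalgebra morphisms on generators, hence everywhere. They form a span relating every pair in $P$.
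\end{proof}

\begin{defi}
A semiring $\S$ has \emph{finitely generated kernels} if, for all $n$ and all sets $J$, the equalizer of any two semimodule morphisms $\S^n\to\S^J$ is finitely generated.
\end{defi}

The pullback of morphisms $\S^n\to\S^J\leftarrow\S^m$ is such an equalizer in $\S^{n+m}$. Hence we obtain:

\begin{cor}\label{cor:span}
If $\S$ has finitely generated kernels, then every admissible functor on $\S$-semimodules whose final coalgebra embeds into a power of $\S$ is proper by spans. In particular, $\S$ is proper.
\end{cor}

Items (1)--(3) below use standard arguments; compare~\cite{em,sw}, and Wehrung~\cite{wehrung} for ordered division rings.

\begin{prop}\label{prop:fg}
The following semirings have finitely generated kernels:
\begin{enumerate}
\item division rings and finite semirings;
\item positive cones of ordered division rings;
\item $\S_0[1/\beta]$, where $\S_0$ is a subsemiring of $\R_+$ with a finitely generated additive monoid and $0\neq\beta\in\S_0$;
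\item $R_+$, where $R$ is a Noetherian subring of $\R$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) is clear. In the other cases $\S$ is cancellative. So every equalizer $Z\subseteq\S^n$ is \emph{subtractive}: if $z$ and $z+z'$ lie in $Z$, where $z'\in\S^n$, then $z'\in Z$. We show that subtractive subsemimodules are finitely generated.

(2) For each non-empty support $I$ occurring in $Z$, choose $g_I\in Z$ with that support. Given $z\in Z$ with support $I$, put $\lambda=\min_{k\in I}z_k(g_I)_k^{-1}$. Then $z=\lambda g_I+z'$, where $z'\in Z$ has smaller support. By induction, the $g_I$ generate $Z$.

(3) Since $\beta$ is invertible, $Z$ is generated by $Z\cap\S_0^n$. Choose a surjective monoid morphism $\N^k\to\S_0^n$. The preimage of $Z\cap\S_0^n$ is a subtractive submonoid of $\N^k$. It is therefore generated by its minimal non-zero elements, which are finite in number by Dickson's lemma.

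(4) By (3) we may assume $R\ne\Z$. Then $R$ has arbitrarily small positive elements, so $dR$ is dense in $\R$ for every non-zero $d\in R$. The $R$-module $L=Z-Z$ satisfies $L\cap R_+^n=Z$.

Let $K$ be the fraction field of $R$. By (2), the cone $KL\cap K_+^n$ has finitely many generators $g_j$, which we rescale to lie in $Z$. By Carath\'eodory's theorem, every $z\in Z$ is a $K_+$-combination of linearly independent $g_j$. Cramer's rule thus yields one positive $d\in R$ with $dZ\subseteq\sum_jR_+g_j$.

Fix a support $I$ occurring in $Z$. The vectors of $L$ that vanish outside $I$ form a finitely generated $R$-module. Its generators $h_k$ can be taken in $Z$: include a vector of $Z$ with support $I$, and add large multiples of it to the others. Let $z=\sum_kr_kh_k\in Z$ have support $I$. Choose positive $r_k'\in r_k+dR$ so small that $z-\sum_kr'_kh_k$ has no negative entry. This vector equals $dv$ with $v\in L\cap R_+^n=Z$. Hence $z\in\sum_kR_+h_k+\sum_jR_+g_j$. There are only finitely many $I$, so $Z$ is finitely generated.
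\end{proof}

The weights of two automata generate a Noetherian subring. So item (4) gives a common extension of the known results on $\N$, $\Q_+$ and $\R_+$:

\begin{cor}\label{cor:real}
For every subring $R$ of $\R$, the semiring $R_+$ is proper.
\end{cor}

\section{An Invariant of Simulations}\label{sec:inv}

\begin{asm}
In this section, weights lie in a zerosumfree division semiring $\K$.
\end{asm}

Thus an entry of a matrix product is non-zero iff one of its summands has only non-zero factors. The graph of a square matrix $M$ has an edge from $p$ to $q$ when $M_{pq}\ne0$. We write $p\leadsto q$ if there is a path from $p$ to $q$, possibly empty. The \emph{components} of $M$ are the strongly connected components of this graph, and $M$ is \emph{irreducible} if there is exactly one. We denote blocks by $M_{CD}$ and put $M_C=M_{CC}$.

The proof of the following lemma adapts the state elimination of Grassmann, Taksar and Heyman~\cite{gth} for Markov chains.

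\begin{lem}\label{lem:lr}
Let $M$ be an irreducible $n\times n$ matrix, and let $\bowtie$ be $\le$ or $\ge$. There is a row $\xi\ne0$ with $\xi M\bowtie\xi$ iff there is a column $\zeta\ne0$ with $M\zeta\bowtie\zeta$. Both can be chosen without zero entries.
\end{lem}

\begin{proof}
We first prove a claim: if $N$ is irreducible with column sums $c_q$, then some column $\pi$ without zero entries satisfies $(N\pi)_q=c_q\pi_q$ for all $q$.

For $n=1$ take $\pi=1$. For $n>1$ the sum $s=\sum_{p<n}N_{pn}$ is non-zero. The matrix
\[
  N'_{pq}=N_{pq}+N_{pn}s^{-1}N_{nq}\qquad(p,q<n)
\]
is irreducible and has column sums $c_1,\dots,c_{n-1}$. Take $\pi'$ for $N'$ by induction, and extend it to $\pi$ by $\pi_n=s^{-1}\sum_{q<n}N_{nq}\pi'_q$, which is non-zero. Then $(N\pi)_p=(N'\pi')_p=c_p\pi_p$ for $p<n$, and $(N\pi)_n=s\pi_n+N_{nn}\pi_n=c_n\pi_n$. This proves the claim.

Now let $\xi M\bowtie\xi$ with $\xi\neq0$. After replacing $\xi$ by $\xi(I+M)^n$, it has no zero entries. Apply the claim to $N_{pq}=\xi_pM_{pq}\xi_q^{-1}$, whose column sums satisfy $c_q\bowtie1$. For $\zeta_q=\xi_q^{-1}\pi_q$ we get $(M\zeta)_q=\xi_q^{-1}c_q\pi_q\bowtie\zeta_q$. The converse follows by transposing and passing to the opposite semiring.
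\end{proof}

\begin{defi}
An irreducible matrix is \emph{contracting} if it satisfies the conditions of Lemma~\ref{lem:lr} for $\le$, and \emph{expanding} if it satisfies them for $\ge$. Let $\cE$ be the class of expanding matrices, and $\cN$ the class of irreducible matrices that are not contracting. From now on $\cP,\cQ\in\{\cE,\cN\}$.
\end{defi}

A $1\times1$ matrix $(s)$ lies in $\cE$ iff $s\ge1$, and in $\cN$ iff $s\not\le1$.

\begin{lem}\label{lem:mono}
Let $P,Q$ be irreducible, and let $Y\ne0$ satisfy $PY\le YQ$ or $YP\le QY$. Then $P\in\cP$ implies $Q\in\cP$.
\end{lem}

\begin{proof}
We take all vectors without zero entries, so that their products with $Y$ are non-zero. Let $PY\le YQ$. If $\xi\le\xi P$, then $\xi Y\le\xi PY\le(\xi Y)Q$. Thus $Q$ is expanding if $P$ is. If $Q\zeta\le\zeta$, then $P(Y\zeta)\le YQ\zeta\le Y\zeta$. Thus $P$ is contracting if $Q$ is. For $YP\le QY$, exchange the roles of rows and columns.
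\end{proof}

\begin{defi}
A state $q$ has $(\cP,a)$ \emph{in its past} if, in the graph of $M^a$, some path from a state of non-zero initial weight to $q$ meets a component $C$ with $M^a_C\in\cP$. It has $(\cP,a)$ \emph{in its future} if some path in this graph from $q$ to a state of non-zero final weight meets such a component.
\end{defi}

\begin{lem}\label{lem:past}
Let $X$ be a simulation from $A$ to $B$.
\begin{enumerate}
\item A state $q'$ of $B$ has $(\cP,a)$ in its past iff some state $q$ of $A$ with $X_{qq'}\ne0$ does.
\item A state $q$ of $A$ has $(\cP,a)$ in its future iff some state $q'$ of $B$ with $X_{qq'}\ne0$ does.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lr}, the classes $\cE$ and $\cN$ are stable under transposition to the opposite semiring. So (2) is the transpose of (1), and we prove (1).

Write $M=M^a$ and $N=N^a$. Call a state \emph{accessible} if it is reachable, in the graph of $M$ or $N$, from a state of non-zero initial weight. The equations $jN^k=iM^kX$ and $M^kX=XN^k$ give two facts.
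\begin{itemize}
\item[(i)] A state $p'$ of $B$ is accessible iff $X_{pp'}\ne0$ for some accessible $p$.
\item[(ii)] For all $p,q'$, there is $q$ with $p\leadsto q$ and $X_{qq'}\ne0$ iff there is $p'$ with $X_{pp'}\ne0$ and $p'\leadsto q'$.
\end{itemize}

``$\Leftarrow$'' Let $C$ be an accessible component with $M_C\in\cP$ and $C\leadsto q$, and let $X_{qq'}\ne0$. By (ii) there are components $D$ of $N$ with $X_{CD}\ne0$ and $D\leadsto q'$. Choose one that is not reachable from any other such component. Then $X_{CD'}N_{D'D}=0$ for $D'\ne D$, whence
\[
  M_CX_{CD}\le(MX)_{CD}=(XN)_{CD}=X_{CD}N_D.
\]
So $N_D\in\cP$ by Lemma~\ref{lem:mono}, and $D$ is accessible by (i).

``$\Rightarrow$'' Let $D$ be an accessible component with $N_D\in\cP$ and $D\leadsto q'$. By (i) there are accessible components $C$ of $M$ with $X_{CD}\ne0$. Choose one from which no other such component is reachable. Then $M_{CC'}X_{C'D}=0$ for $C'\ne C$, whence
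\[
  X_{CD}N_D\le(XN)_{CD}=(MX)_{CD}=M_CX_{CD}.
\]
So $M_C\in\cP$ by Lemma~\ref{lem:mono}. By (ii) there is $q$ with $C\leadsto q$ and $X_{qq'}\ne0$.
\end{proof}

\begin{prop}\label{prop:inv}
Let $a,b$ be letters, possibly equal. The existence of a state with $(\cP,a)$ in its past and $(\cQ,b)$ in its future is invariant under $\approx$.
\end{prop}

\begin{proof}
Let $X$ be a simulation from $A$ to $B$. By Lemma~\ref{lem:past}, each of $A$ and $B$ has such a state iff there is an entry $X_{qq'}\ne0$ such that $q$ has $(\cP,a)$ in its past and $q'$ has $(\cQ,b)$ in its future.
\end{proof}

\begin{cor}\label{cor:comp}
Let $r,s\in\K$, with $s$ central and non-zero. If $U_{r,s}\approx U_{s,r}$, then $r\le s$ or $s\le r$.
\end{cor}

\begin{proof}
Multiply all transition matrices in the chain by $s^{-1}$, and put $u=rs^{-1}$. The loops of the first automaton now have weights $u,1$, and those of the last have weights $1,u$. Suppose $u\not\le1$. Then state~1 of the first automaton has $(\cN,a)$ in its past and $(\cE,a)$ in its future. So the last automaton has such a state too. In view of its past it must be state~2, and its future shows that $u\ge1$.
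\end{proof}

\begin{exa}\label{ex:K2}
Let $\K_2=\{0\}\cup\R_{>0}^2$ with componentwise operations. In $\K_2$, the pairs $(r_1,r_2)$ and $(s_1,s_2)$ are incomparable if $r_1<s_1$ and $r_2>s_2$. Hence a commutative semiring violates \eqref{C} as soon as a homomorphism to $\K_2$ has two such pairs in its image.
\end{exa}

\section{Criteria for the Full Abstractness of $\varphi F$}\label{sec:main}

A \emph{weak Perron number} is a positive real algebraic integer that is at least as large as the modulus of each of its conjugates. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\S$ be
\begin{itemize}
\item[(a)] a division semiring, or
\item[(b)] the subsemiring $\N[\alpha]$ of $\R_+$ generated by a number $\alpha>0$, or
\item[(c)] a finitely generated subsemiring of $\Q_+$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $\varphi F_{\{a,b\}}$ is a subcoalgebra of $\nu F_{\{a,b\}}$;
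\item $\S$ is proper;
\item $\S$ has finitely generated kernels;
\item in case \textup{(a)}, $\S$ is a division ring, is $\B$, or is the positive cone of an ordered division ring;

\noindent in case \textup{(b)}, $\alpha$ or $1/\alpha$ is a weak Perron number with no positive conjugate other than itself;

\noindent in case \textup{(c)}, $\S=\N[1/n]$ for some integer $n\ge1$.
\end{enumerate}
If $\S$ is cancellative, as it is in cases \textup{(b)} and \textup{(c)}, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{4}
\item the canonical morphism $\varphi F_{\{a\}}\to\varrho F_{\{a\}}$ is an isomorphism.
\end{enumerate}
\end{thm}

By (3) and Corollary~\ref{cor:span}, the zig-zags of Theorem~\ref{thm:milius} can here always be shortened to spans. The proof is given in Section~\ref{sec:proof}; we first discuss some consequences.

\begin{exa}
\begin{enumerate}
\item No idempotent division semiring other than $\B$ is proper. Neither is $\K_2$, nor the semifield of fractions of $\N[x]$.
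\item The semiring $\N[\alpha]$ is proper for $\alpha=\sqrt2$, $\sqrt2-1$ and $(1+\sqrt5)/2$. It is not proper for $\alpha=3/2$, $2/3$, $(3+\sqrt5)/2$ and $\pi$.
\item The non-proper semirings $\N[3/2]$ and $\N[\pi]$ lie in the proper semirings $\Q_+$ and $\Z[\pi]_+$. So properness does not pass to subsemirings, contrary to a remark at the end of Section~5 in the arXiv version of~\cite{em}.
\end{enumerate}
\end{exa}

\begin{rem}
The theorem also settles all finitely generated subsemirings of $\Q$ and all semirings $\N[\alpha]$ with $0\ne\alpha\in\mathbb C$. A subsemiring of $\Q$ with a negative element is a ring, hence proper~\cite[Corollary~4.4]{em}. If $\alpha$ is transcendental or has a positive conjugate, then $\N[\alpha]$ is isomorphic to a semiring in case (b). Otherwise the minimal polynomial $f\in\Z[x]$ of $\alpha$ is positive on $[0,\infty)$. By P\'olya's theorem~\cite{polya}, some $(1+x)^kf$ then has positive coefficients. Thus $-1\in\N[\alpha]$, and we again have a ring.
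\end{rem}

The invariant applies outside the three classes as well.

\begin{cor}\label{cor:poly}
Let $\S$ be a commutative semiring. Then $\S[x]$ is proper iff $\S$ is a ring.
\end{cor}

\begin{proof}
Commutative rings are proper. Suppose that $\S$ is not a ring. Its additively invertible elements form an ideal that omits $1$ and is downward closed for $\le$. Let $P$ be maximal among such ideals. For $r,s\notin P$ we have $1\le p+ur$ and $1\le p'+vs$ with $p,p'\in P$. Multiplying these shows that $rs\notin P$. So the characteristic function of $\S\setminus P$ is a homomorphism $\S\to\B$.

Regard $\B$ as a subsemiring of $\Z^2\cup\{-\infty\}$, whose sum and product are componentwise maximum and addition. Extend the homomorphism by $x\mapsto(1,-1)$. This element is incomparable with the unit $(0,0)$. By Corollary~\ref{cor:comp}, $U_{x,1}\not\approx U_{1,x}$.
\end{proof}

Our second result fixes the base category and varies the functor.

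\begin{thm}\label{thm:convex}
Let $G$ be an admissible functor on $\PCA$, and let $F=G\times\Id$. Then the following are equivalent:
\begin{enumerate}
\item $\varphi F$ is a subcoalgebra of $\nu F$;
\item $F$ is proper by spans;
\item the algebra $\vartheta F$ is cancellative.
\end{enumerate}
\end{thm}

The factor $\Id$ cannot be omitted, since every constant functor is proper~\cite[Example~5.4]{milius}.

\begin{cor}
Let $O$ be a positively convex algebra and $\Sigma$ a non-empty finite alphabet. The functor $F=O\times(-)^\Sigma$ is proper iff $O$ is cancellative.
\end{cor}

Indeed, $\vartheta F$ is a subalgebra of $O^{\Sigma^*}$ that contains the constant functions. For example, properness is lost if one observes only whether an output probability is non-zero.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:convex}}\label{sec:proof}

Corollary~\ref{cor:comp} does not apply directly to $\N[3/2]$, whose semifield of fractions is $\Q_+$. We therefore start with two arithmetic lemmas. The first shows that certain zig-zags lift to a monoid semiring, where the invariant does apply.

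For a finite set $H$ of positive reals, let $\N[H]$ be the semiring it generates. The products of elements of $H$, including $1$, are called \emph{monomials}.

\begin{lem}\label{lem:rigid}
Let $\|\cdot\|$ be an absolute value on the field $\Q(H)$, and let $\kappa>1$ satisfy $\|g\|\le g^\kappa$ for all $g\in H$. Call a monomial $\mu$ \emph{extremal} if $\|\mu\|=\mu^\kappa$. If the extremal monomials generate an infinite cyclic subgroup of $\R_{>0}$, then $\N[H]$ violates \eqref{C}.
\end{lem}

\begin{proof}
(1) \emph{Unique decompositions.} Since $H$ is finite and the group is cyclic, there is $\theta\in(0,1)$ with two properties. Every non-extremal monomial satisfies $\|\mu\|\le\theta\mu^\kappa$, and the ratio of two distinct extremal monomials lies outside $(\theta,1/\theta)$.

Let $\varepsilon>0$ be small in terms of $\theta$ and $\kappa$. Let $s$ be a high power of an extremal monomial other than $1$. Then every non-empty sum $h$ of distinct powers of $s$, with largest summand $m$, satisfies
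\[
  h\le(1+\varepsilon)m\qquad\text{and}\qquad\|h\|\ge(1-\varepsilon)m^\kappa.
\]
We claim that, up to order, $h$ has no other expression as a sum of monomials.

Let $h=\mu_1+\dots+\mu_l$. Since $\|h\|\le\sum_j\|\mu_j\|$, some $\mu=\mu_j$ satisfies $\|\mu\|/\mu\ge\|h\|/h$. Therefore
\[
  \frac{1-\varepsilon}{1+\varepsilon}\le\frac{\|\mu\|}{\mu^\kappa}\cdot\Bigl(\frac\mu m\Bigr)^{\kappa-1},
  \qquad\text{where}\qquad
  \frac{\|\mu\|}{\mu^\kappa}\le1\quad\text{and}\quad\frac\mu m\le1+\varepsilon.
\]
For small $\varepsilon$ this forces $\|\mu\|/\mu^\kappa>\theta$ and $\theta<\mu/m<1/\theta$. So $\mu$ is extremal and equals $m$. Removing this summand, the claim follows by induction.

Let $\Gamma$ be the monoid of monomials. Let $\N\Gamma$ be its monoid semiring, with basis elements $[\mu]$, and consider the evaluation map $\N\Gamma\to\N[H]$. By the claim, each $h_n=1+s+\dots+s^{n-1}$ has exactly one preimage.

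Call $x\in\N[H]$ a \emph{piece} if $ux+v=h_n$ for some $n$ and some $u,v\in\N[H]$ with $u\ne0$. Here we may take $u$ to be a monomial. In $\N\Gamma$, both addition and multiplication by $[u]$ are cancellative. Hence every piece has exactly one preimage.

(2) \emph{Trimming.} Suppose that a chain of simulations connects $U_{s,1}$ and $U_{1,s}$. All its automata have the behaviour $a^n\mapsto h_n$. Call a state \emph{useful} if it lies on a path from a state of non-zero initial weight to a state of non-zero final weight.

Consider a simulation $X$ from $(i,M,o)$ to $(j,N,o')$ and an entry $X_{qq'}\ne0$. Since $jN^k=iM^kX$, if $q$ is reachable from an initial state then so is $q'$. Since $M^ko=XN^ko'$, if $q'$ reaches a final state then so does $q$. Thus, in an entry of $iX$, $MX$, $XN$ or $Xo'$ indexed by useful states, every non-zero summand passes through a useful state. So we may delete all other states from the chain. This does not change $U_{s,1}$ and $U_{1,s}$.

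Now every entry of $iX$, $MX$ and $Xo'$ is a piece. This follows from
\[
  h_l=(iX)N^lo',\qquad h_{k+l+1}=iM^k(MX)N^lo',\qquad h_k=iM^k(Xo').
\]

(3) \emph{Lifting.} Choose preimages in $\N\Gamma$ for all entries of all automata and simulations in the chain, using $0$, $[1]$ and $[s]$ at its two ends. The two sides of each scalar equation of a simulation become preimages of the same piece, so they are equal. Hence $U_{[s],1}\approx U_{1,[s]}$ over $\N\Gamma$. But the homomorphism $\N\Gamma\to\K_2$ with $[\mu]\mapsto(\mu,\mu^{-1})$ sends $[s]$ to an element incomparable with $1$. This contradicts Corollary~\ref{cor:comp}.
\end{proof}

Inequalities between $p$-adic and real sizes, as in the next lemma, also occur in the study of maximal subsemirings of $\Q_+$~\cite{kk}.

\begin{lem}\label{lem:rat}
Let $H$ be a finite set of positive rationals other than $1$, and let $n$ be the product of their denominators. If $\N[H]\ne\N[1/n]$, then there are a prime $p$ and a real $\lambda>0$ such that $|g|_p\le g^\lambda$ for all $g\in H$, with equality for at least one $g$.
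\end{lem}

\begin{proof}
Put $\S=\N[H]$. Clearly $\S\subseteq\N[1/n]$, so $n>1$. If all elements of $H$ exceed $1$, take a prime $p\mid n$ and $\lambda=\max_g\log|g|_p/\log g$. So assume that some element of $H$ is less than $1$, and that no $p$ and $\lambda$ as required exist. We shall prove $\N[1/n]\subseteq\S$, a contradiction.

(1) For every prime $p$ there is $\mu_p\in\S\cap(0,1)$ with $|\mu_p|_p\ge1$. Indeed, let $\lambda$ be the minimum of $\log|g|_p/\log g$ over all $g\in H$ with $g<1$, attained at $g_0$. If $\lambda\le0$, take $\mu_p=g_0$. Otherwise $|g|_p\le g^\lambda$ for all $g<1$ in $H$, with equality at $g_0$. By assumption, some $g>1$ in $H$ then has $|g|_p=cg^\lambda$ with $c>1$. Put $\mu_p=g^kg_0^l$, where $l$ is least with $\mu_p<1$. Then $\mu_p\ge g_0$, and
\[
  |\mu_p|_p=c^k\mu_p^\lambda\ge c^kg_0^\lambda\ge1\qquad\text{for large }k.
\]
For $p\mid n$ we can even arrange $|\mu_p|_p>1$: replace $\mu_p$ by $g\mu_p^k$, where $|g|_p>1$ and $k$ is large.

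(2) Let $q_1,\dots,q_r$ consist of $\mu_2$ and the $\mu_p$ for all $p$ dividing $n$ or the numerator of $\mu_2$. Then $\max_j|q_j|_p\ge1$ for every prime $p$, strictly so if $p\mid n$. After passing to powers we also have $\sum_jq_j<1$.

Write $q_j=w_j/V$, where $V$ is the least common denominator. Then the $w_j$ have greatest common divisor $1$, their sum $W$ is less than $V$, and every prime factor of $n$ divides $V$.

(3) There is a constant $C\geq0$ such that every integer $x\ge0$ equals $\sum_jc_jw_j$ with integers $c_j\ge x/W-C$. To see this, divide $x$ by $W$ and express the remainder by B\'ezout's identity. Put $B_0=0$ and $B_{k+1}=W(B_k+C)$. For an integer $x\ge B_{k+1}$ we get
\[
  x/V^{k+1}=\sum_jq_j\cdot c_j/V^k\qquad\text{with }c_j\ge B_k.
\]
By induction, $x/V^k\in\S$ for all integers $x\ge B_k$. Since $B_k\le CkW^k$ and $W<V$, we may take $x=V^{k-1}$ for large $k$. Thus $1/V\in\S$, and so $\N[1/n]\subseteq\S$.
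\end{proof}

\begin{rem}\label{rem:handelman}
We shall use the following known fact. If $\beta>1$ is a weak Perron number with no other positive conjugate, then
\begin{equation}\label{eq:hand}
  \beta^m=c_0+c_1\beta+\dots+c_{m-1}\beta^{m-1}\qquad\text{for some }m\ge1\text{ and }c_k\in\N.
\end{equation}
This is Handelman's theorem~\cite{handelman} when all other conjugates have modulus less than $\beta$. If exactly $k$ conjugates have modulus $\beta$, then by Boyd~\cite{boyd} the minimal polynomial of $\beta$ is a polynomial in $x^k$, and Handelman's theorem applies to $\beta^k$. See also~\cite[Theorem~11]{am}. The same conditions on $\alpha$ and $1/\alpha$ appear in recent work on the additive monoid of $\N[\alpha]$~\cite{am,cgly}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``$(4)\Rightarrow(3)$'' Cases (a) and (c) are covered by Proposition~\ref{prop:fg}. In case (b), let $\beta\in\{\alpha,1/\alpha\}$ be the weak Perron number. If $\beta=1$, then $\S=\N$. Otherwise \eqref{eq:hand} shows that $\N[\beta]$ has a finitely generated additive monoid. If $\beta=1/\alpha$, then dividing \eqref{eq:hand} by $\beta^{m-1}$ gives $\beta\in\S$. So $\S$ is $\N[\beta]$ or $\N[\beta][1/\beta]$, and Proposition~\ref{prop:fg}(3) applies.

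Corollary~\ref{cor:span} gives $(3)\Rightarrow(2)$, and Theorem~\ref{thm:milius} shows that (2) implies (1) and (5). By Lemma~\ref{lem:C}, each of (1) and (5) implies \eqref{C}. It remains to deduce (4) from \eqref{C}, where we may also use (1) if $\S$ is not cancellative.

\smallskip
\emph{Case} (a). If $\S$ is not zerosumfree, then $1$ has an additive inverse and $\S$ is a division ring. So let $\S$ be zerosumfree. By Corollary~\ref{cor:comp}, every element is comparable with $1$. Hence any two elements are comparable.

If $\S$ is cancellative, it embeds into its ring of differences $R$. We have $R=\S\cup-\S$ and $\S\cap-\S=\{0\}$. Thus $R$ is an ordered division ring with $R_+=\S$.

Suppose that $\S$ is not cancellative, say $x+z=y+z$ with $x\ne y$. We may assume $y=x+d$, where $d\ne0$. Then $e=x+z$ satisfies $e+d=e$, so $e\neq0$ and $1+e^{-1}d=1$. We claim that
\begin{equation}\label{eq:t}
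  t\ne0\ \text{ and }\ 1+t=1\qquad\text{imply}\qquad t=1.
\end{equation}
Let $W$ be the automaton over $\{a,b\}$ with two states, all initial and final weights $1$, and
\[
  M^a=\operatorname{diag}(t,t^{-1}),\qquad M^b=\operatorname{diag}(t^{-1},t).
\]
Obtain $W'$ by adding a third state with initial weight $t$, final weight $1$, and loops of weight $1$ for both letters. On a word $w$, the two automata compute $t^k+t^{-k}$ and $t^k+t^{-k}+t$, where $k=|w|_a-|w|_b$.

From $1+t^{m+1}=1+t(1+t^m)$ we get $1+t^m=1$ for all $m\ge1$ by induction. Therefore $t^{-|k|}+t=t^{-|k|}$, and the behaviours agree. By (1), $W\approx W'$.

The third state of $W'$ has $(\cE,a)$ in its past and $(\cE,b)$ in its future. By Proposition~\ref{prop:inv}, so does a state of $W$. This gives $t\ge1$, say $t=1+d'$. Then $t=(1+t)+d'=t+t$, so addition is idempotent. Consequently $1=1+t=1+1+d'=t$, which proves \eqref{eq:t}.

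Applying \eqref{eq:t} to $e^{-1}d$ gives $1+1=1$. Thus $t\le1$ implies $1+t=1$. Every $s\ne0$ satisfies $s\le1$ or $s^{-1}\le1$, so $s=1$ by \eqref{eq:t}. Hence $\S=\B$.

\smallskip
\emph{Case} (b). Suppose that $\alpha$ is transcendental or has another positive conjugate. Then $\alpha\mapsto(\alpha,\alpha')$ defines a homomorphism $\S\to\K_2$ for some positive $\alpha'\ne\alpha$. Choose positive integers $k,l$ with $k/l$ strictly between $\alpha$ and $\alpha'$. The images of $l\alpha$ and $k$ are incomparable, which contradicts \eqref{C} by Example~\ref{ex:K2}.

So $\alpha$ is algebraic and has no other positive conjugate, and the same holds for $1/\alpha$. Suppose that $\beta=\max(\alpha,1/\alpha)$ is not a weak Perron number. In particular $\beta>1$.
\begin{itemize}
\item If $\beta$ is not an algebraic integer, then some non-archimedean absolute value on $\Q(\alpha)$ exceeds $1$ at $\beta$. A power of it satisfies $\|\beta\|=\beta^2$.
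\item Otherwise $\beta$ has a conjugate of larger modulus. This gives an archimedean absolute value with $\|\beta\|>\beta$.
\end{itemize}
Either way $\|\alpha\|=\alpha^\kappa$ for some $\kappa>1$. Lemma~\ref{lem:rigid} with $H=\{\alpha\}$ contradicts \eqref{C}.

\smallskip
\emph{Case} (c). Write $\S=\N[H]$ with $1\notin H$. If (4) fails, take $p$ and $\lambda$ from Lemma~\ref{lem:rat}. Put $\|\cdot\|=|\cdot|_p^{2/\lambda}$ and $\kappa=2$. The extremal monomials lie in the cyclic group generated by $p^{1/\lambda}$, and not all of them equal $1$. Again Lemma~\ref{lem:rigid} contradicts \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
``$(3)\Rightarrow(2)$'' Embed $\vartheta F$ into a real vector space. For coalgebras $c$ on $\Delta^n$ and $d$ on $\Delta^m$, the maps $c^\dagger$ and $d^\dagger$ are then affine. Their pullback is the intersection of $\Delta^n\times\Delta^m$ with an affine subspace. This is a polytope, generated by its finitely many vertices. Since $F$ is admissible, Lemma~\ref{lem:span} applies.

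``$(2)\Rightarrow(1)$'' This follows from Theorem~\ref{thm:milius}.

``$(1)\Rightarrow(3)$'' Write the structure of $\nu F$ as $\langle\gamma,\tau\rangle\colon\nu F\to G(\nu F)\times\nu F$. We first note that
\begin{equation}\label{eq:coind}
  \gamma\tau^k(x)=\gamma\tau^k(y)\ \text{ for all }k\ge0\qquad\text{implies}\qquad x=y.
\end{equation}
Indeed, the left-hand condition defines a congruence. If $q$ is its quotient map, then $Gq\cdot\gamma$ and $q\cdot\tau$ factor through $q$. So $q$ is a coalgebra morphism out of the final coalgebra, and hence injective.

Now let $x,y,z\in\vartheta F$ satisfy $px+(1-p)z=py+(1-p)z$ with $0<p<1$. In a convex combination where $z$ has weight $\varepsilon>0$, this equation lets us move any available weight of at most $\varepsilon p/(1-p)$ from $x$ to $y$. Repeating this finitely often yields
\begin{equation}\label{eq:eps}
  (1-\varepsilon)x+\varepsilon z=(1-\varepsilon)y+\varepsilon z\qquad\text{for all }0<\varepsilon\le1.
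\end{equation}

By forming a coproduct, we find one coalgebra $c=\langle g,t\rangle$ on some $\Delta^n$ with elements $u,v,w$ that $c^\dagger$ maps to $x,y,z$. Let $\iota\colon\Delta^n\to\Delta^{n+2}$ adjoin two generators $e$ and $f$. Extend $c$ along $\iota$ to a coalgebra $c_u$ by
\[
  e\mapsto\bigl(G\iota(g(u)),\ e\bigr),\qquad f\mapsto\bigl(G\iota(g(w)),\ \tfrac12e+\tfrac12f\bigr).
\]
Define $c_v$ in the same way, with $v$ in place of $u$. Then $\gamma c_u^\dagger(e)=\gamma(x)$ and $\gamma c_u^\dagger(f)=\gamma(z)$. The $k$-th iterate of the second component of $c_u$ sends $f$ to $f_k=(1-2^{-k})e+2^{-k}f$. Therefore
\[
  \gamma\tau^kc_u^\dagger(f)=\gamma\bigl((1-2^{-k})x+2^{-k}z\bigr),
\]
and likewise for $c_v$ and $y$. By \eqref{eq:eps} and \eqref{eq:coind}, $c_u^\dagger(f)=c_v^\dagger(f)$. By (1), some zig-zag in $\coafr F$ from $c_u$ to $c_v$ relates $f$ and $f$.

The tuples $(z_0,\dots,z_m)$ compatible with this zig-zag form a closed subset of a product of simplices, hence a compact set. This set is stable under applying the second components of the coalgebra structures. So for every $k$ it contains a tuple with $z_0=z_m=f_k$. By compactness it contains one with $z_0=z_m=e$. Thus $c_u^\dagger(e)=c_v^\dagger(e)$, and so $\gamma(x)=\gamma(y)$.

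Finally, $\tau$ is a morphism that maps $\vartheta F$ into itself. So the same argument applies to $\tau^k(x),\tau^k(y),\tau^k(z)$ for every $k$. By \eqref{eq:coind}, $x=y$.
\end{proof}

\section{Conclusions and Further Work}\label{sec:con}

We have characterized the full abstractness of $\varphi F$ algebraically for weighted automata over three classes of semirings, and for the admissible functors $G\times\Id$ on positively convex algebras. In all of these cases, either spans suffice or an explicit pair of equivalent states admits no zig-zag at all. Among division semirings, order and cancellation decide properness. For semirings of numbers, the other absolute values matter as well.

We have not classified all proper semirings, nor even all proper finitely generated subsemirings of $\R_+$. One obstacle is the hypothesis in Lemma~\ref{lem:rigid} that the extremal monomials generate a cyclic group. It costs nothing for a single generator or a discrete absolute value. In the archimedean case, however, two multiplicatively independent extremal monomials $\mu,\mu'$ would satisfy $\log\|\mu\|\log\mu'=\log\|\mu'\|\log\mu$. Excluding such relations between logarithms of algebraic numbers is the subject of the four exponentials conjecture.

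On positively convex algebras, it remains to find a criterion for functors without a factor $\Id$. Such a criterion should in particular account for the subcubic functor shown to be proper in~\cite{sw}.

\end{document}
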